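# Kazhdan–Lusztig cells of a-value 2: a short proof of the Green–Xu theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Green and Xu described and counted the Kazhdan–Lusztig cells of $\mathbf a$-value 2 in the irreducible Coxeter groups that have finitely many elements of that $\mathbf a$-value. We give a short proof of their two main theorems, including all the counts. One induction, valid in every Coxeter group of finite rank, gives the one-sided cells and the decomposition of their elements. The counts follow from an extremal argument about two tokens moving on the Coxeter diagram.

## 1. The theorem, and what is new

Let $(W,S)$ be a Coxeter system of finite rank $n$. Let $\mathbf a$ be Lusztig's function for equal parameters, and put $W_2=\mathbf a^{-1}(2)$. The left and right descent sets of $w$ are $\mathcal L(w)$ and $\mathcal R(w)$. If $w=xyz$ and the lengths add, then $x$ is a *prefix*, $y$ a *factor* and $z$ a *suffix* of $w$. An edge of the Coxeter diagram is *simple* if its weight is 3, and *heavy* otherwise.

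Suppose that $W$ is irreducible and $W_2$ is finite. By the classification in [GX1, Theorem 1.1], either the diagram is complete, in which case $W_2$ is empty by Lemma 2 below, or it is in the following list. Unmentioned edges are simple.

- The path $1,\dots,n$, of one of these types:
  - $A_n$ ($n\ge3$);
  - $B_n$ ($n\ge3$), with $m(1,2)=4$;
  - $H_n$ ($n\ge3$), with $m(1,2)=5$;
  - $F_n$ ($n\ge4$), with $m(2,3)=4$;
  - $\tilde C_{n-1}$ ($n\ge5$), with $m(1,2)=m(n-1,n)=4$.
- $E_{q,r}$ ($r\ge q\ge1$): the path $-q,\dots,0,\dots,r$, with a further vertex $v$ joined to $0$.

### Definitions

For an edge $J$, the *$J$-prefix* of $w$ is its longest prefix in the dihedral group $W_J$. For $s\in J$, the step $w\mapsto sw$ is a *left star operation* on $J$ if neither $w$ nor $sw$ has $J$-prefix equal to $1$ or to the longest element of $W_J$. The step is *upper*, with result ${}^*w$, if it increases length, and *lower*, with result ${}_*w$, otherwise. Right star operations are defined symmetrically.

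A *pair* is a set $X=\{a,b\}$ of two distinct commuting generators, and $w_X=ab$. The following notions come from [GX2].

- A *slide* changes a pair into another pair by moving one member along an edge. It is *simple* if that edge is simple.
- A *stub* is an element $x\in W_2$ that admits no lower right star operation. We call $\mathcal R(x)$ its *top*. The top will turn out to be a pair.
- For stubs, $x\approx y$ means that their tops are connected by slides, and $x\sim y$ that they are connected by simple slides.
- $R_x$ is the set of elements obtained from $x$ by sequences of upper right star operations, and $I(x,y)=R_x\cap R_y^{-1}$.
- For pairs $X,Y$, the elements of $K(X,Y)=\{w\in W_2:\mathcal L(w)=X,\ \mathcal R(w)=Y\}$ are called *cores*.

**Theorem 1** (Green–Xu [GX2, Theorems 1.1 and 1.2]). *Let $W$ be in the list above, and let $x,y$ be stubs with tops $X,Y$.*

**(a)** *The map $x\mapsto R_x$ is a bijection from the stubs to the right cells in $W_2$, and $R_x=\{w\in W_2:x\text{ is a prefix of }w\}$. The left cells in $W_2$ are the sets $R_x^{-1}$.*

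**(b)** *The map $\mathcal C\mapsto\bigcup_{x\in\mathcal C}R_x$ is a bijection from the $\approx$-classes to the two-sided cells in $W_2$. There is one class, except in type $E_{1,r}$. For $r>1$ there are two: the stubs with top $\{-1,v\}$, and the rest. For $r=1$ there are three, one for each pair.*

**(c)** *The map $k\mapsto x*k*y^{-1}:=x\,w_X\,k\,w_Y\,y^{-1}$ is a bijection $K(X,Y)\to I(x,y)$. Every element of $W_2$ arises from exactly one such triple $(x,k,y^{-1})$.*

**(d)** *If a stub $x'$ also has top $X$, then $I(x',y)=x'x^{-1}I(x,y)$. If $X\to X'$ is a slide along $J$, then $I(w_{X'},y)$ is the set of results of left star operations on $J$ applied to $I(w_X,y)$. These rules and their mirror images produce all the sets $I(x,y)$ in a two-sided cell from any one of them. The number $|I(x,y)|$ depends only on the $\sim$-classes of $x$ and $y$.*

**(e)** *In types $A_n,E_{q,r},B_3,H_3,F_4$ we have $I(w_X,w_X)=\{w_X\}$ for every pair $X$. In the other types,*

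$$I(24,24)=\begin{cases}\{24,\ 2124\}&\text{for }B_n,\ H_n,\\ \{24,\ 243524\}&\text{for }F_n,\\ \{2,\ 212\}\cdot\{4,\ 45\cdots n\cdots54\}&\text{for }\tilde C_{n-1}.\end{cases}$$

**(f)** *Put $\beta_n=\binom n2$. The $\sim$-classes and the sizes of the cells are as follows.*

| Type | Class representatives | Class sizes $n_i$ | Sizes of $R_x$, by class | Sizes of two-sided cells |
|---|---|---|---|---|
| $A_n$ | $13$ | $\beta_n-1$ | $\beta_n-1$ | $(\beta_n-1)^2$ |
| $B_3$ | $13$ | $3$ | $3$ | $9$ |
| $H_3$ | $13$ | $5$ | $5$ | $25$ |
| $F_4$ | $13$ | $9$ | $9$ | $81$ |
| $B_n$, $n\ge4$ | $13,\ 24$ | $n,\ \beta_{n-1}-1$ | $\beta_{n+1},\ n^2-2n$ | $\frac12(n^4-4n^3+7n^2)$ |
| $H_n$, $n\ge4$ | $13,\ 24$ | $2n-1,\ \beta_{n-1}-1$ | both $2(\beta_{n+1}-1)$ | $2(\beta_{n+1}-1)^2$ |
| $F_n$, $n\ge5$ | $13,\ 35$ | $3n-3,\ \beta_{n-2}-1$ | $\frac12(n^2+7n-8),\ (n-1)^2$ | $\frac12(n^4-4n^3+33n^2-58n+28)$ |
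| $\tilde C_{n-1}$ | $13,\ 24,\ (n-2)n,\ 1n$ | $n-1,\ \beta_{n-2}-1,\ n-1,\ 1$ | $n^2+1,\ 2n^2-6n+5,\ n^2+1,\ \frac12(n^2+3n+4)$ | $n^4-6n^3+20n^2-21n+10$ |
| $E_{1,1}$ | $(-1)v,\ 1v,\ (-1)1$ | $3,3,3$ | $3,3,3$ | $9,9,9$ |
| $E_{1,r}$, $r>1$ | $(-1)v,\ 1v$ | $n-1,\ \beta_n$ | $n-1,\ \beta_n$ | $(n-1)^2,\ \beta_n^2$ |
| $E_{q,r}$, $q>1$ | $(-1)1$ | $\beta_{n+1}-1$ | $\beta_{n+1}-1$ | $(\beta_{n+1}-1)^2$ |

*Let $N_{ij}=|I(x,y)|$ for $x$ in class $i$ and $y$ in class $j$. For $B_n$ ($n\ge4$) and $F_n$ ($n\ge5$), for $H_n$ ($n\ge4$), and for $\tilde C_{n-1}$, the matrix $N$ is respectively*

$$\begin{pmatrix}2&1\\1&2\end{pmatrix},\qquad\begin{pmatrix}2&2\\2&2\end{pmatrix},\qquad\begin{pmatrix}4&2&1&2\\2&4&2&1\\1&2&4&2\\2&1&2&4\end{pmatrix}.$$

*In all other cases it is an identity matrix.*

The phrase "a single $\sim$-class" in [GX2, Theorem 1.1(2)] is a misprint for $\approx$, as the body of that paper shows.

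### Previous work

The only proof of the whole theorem known to me is the original one, in the 46-page paper [GX2]. Lusztig's recent preprint [L3] relies on it for its finite and affine type $E$ cases. Related earlier results include Fan's study of monomial cells [F], and Shi's theorem [Sh] that, in a finite or affine Coxeter group, a left cell containing a fully commutative element has a least element in the weak order.

### What is new

Theorem 1 and the explicit list of stubs (Lemma 6, reproved here) belong to Green and Xu. The proof is simplified in three places.

1. In [GX2], different stubs are put in different cells by a case analysis, and (c) needs a separate study of convex chains. Here a single induction does both, without using the list of diagrams. It also proves more. With the *forks* of §3 in place of stubs, the prefix description of the right cells, the decomposition (c) and the two rules in (d) hold in **every Coxeter system of finite rank** (Theorem 4 and Lemma 5).
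2. Every core is shown to be the record of a sequence of slides (Corollary 8). This gives the bijection in (b) uniformly, with no appeal to the asymptotic ring.
3. Section 5 of [GX2] computes representative sets $I(x,y)$ using heap-completion lemmas, trapped antichains, a lemma of Ernst and six type-by-type arguments. The other sizes are then obtained by further star-operation computations. All of this is replaced by Lemma 9 and an extremal argument, which give every $|I(x,y)|$ by one product formula.

No result of [GX2] is used. From [GX1] we take only the list of diagrams.

## 2. Standard facts

**Heaps** [St]. A *long braid* is an alternating word $sts\cdots$ of length $m(s,t)\ge3$. An element $w$ is *fully commutative* (FC) if none of its reduced words contains a long braid. Factors of FC elements are FC.

The *heap* $H(w)$ of an FC element is the labelled poset on the letters of a reduced word, generated by putting a letter below each later letter that is equal or adjacent to it in the diagram. Reduced words correspond to linear extensions, prefixes to order ideals, and suffixes to filters. Left and right descents label the minimal and maximal elements. The labels of a covering relation are adjacent. An antichain gives a factor that is a product of distinct commuting generators.

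We write $U\oplus V$ for the ordinal sum, in which all of $U$ lies below all of $V$. A word is *rigid* if it is a walk in the diagram and contains no long braid. By Tits' word property [BB, Theorem 3.3.1], a rigid word is the unique reduced word of its element, whose heap is a chain.

**The Kazhdan–Lusztig basis.** Let $(C_w)$ be the Kazhdan–Lusztig basis of the Hecke algebra $\mathcal H$, normalized as in [L2]. We use the following facts and their mirror images.

- **(K1)** If $sw>w$, then $C_sC_w=C_{sw}+\sum_{z<w,\ sz<z}\mu(z,w)C_z$. If $z<w$ and $t\in\mathcal L(w)\setminus\mathcal L(z)$, then $\mu(z,w)$ is $1$ for $z=tw$ and $0$ otherwise.
- **(K2)** If $z\le_R w$, then $\mathcal L(z)\supseteq\mathcal L(w)$. If $x$ is a prefix of $w$, then $w\le_R x$. Inversion exchanges left and right cells and preserves $\mathbf a$.
- **(K3)** If $z\le_{LR}w$, then $\mathbf a(z)\ge\mathbf a(w)$. If $z\le_R w$ and $\mathbf a(z)=\mathbf a(w)$, then $z\sim_R w$. The $\mathbf a$-value of the longest element of a finite standard parabolic subgroup is its length.

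For (K1) and (K2), see [KL, §2] and [L2, Chapters 6, 8 and 13]. Fact (K3) consists of P4, P9, P10, P12 and Proposition 13.8 of [L2]. These properties follow from positivity [EW] and boundedness by [L2, Chapter 15]. Boundedness is a standing assumption in [GX2] and has since been proved in [CH].

Three consequences will be used without comment.

- A factor of $w$ has $\mathbf a$-value at most $\mathbf a(w)$.
- Left star operations preserve left cells, and hence $\mathbf a$. Indeed, if $sw={}^*w$ on $\{s,t\}$, then by (K1) $C_{sw}$ occurs in $C_sC_w$ and $C_w$ occurs in $C_tC_{sw}$.
- The lower left star operations on an FC element are exactly the deletions of the first letter from a reduced word that begins with two adjacent generators.

## 3. Right cells in an arbitrary Coxeter group

In this section $(W,S)$ is any Coxeter system of finite rank. The first lemma is known (see [GX1, GX2]).

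**Lemma 2.** *Every $w\in W_2$ is FC, and the largest antichains of $H(w)$ have exactly two elements. A factor of $w$ whose heap is not a chain lies in $W_2$.*

*Proof.* A long braid or an antichain of size three would give a factor of $\mathbf a$-value at least 3. If $H(w)$ were a chain, star operations would reduce $w$ to length at most 1, giving $\mathbf a(w)\le1$. A factor whose heap is not a chain has some $w_X$ as a factor, and $\mathbf a(w_X)=2$. ∎

In particular, each descent set of an element of $W_2$ is a singleton or a pair.

A **fork** is an FC element whose heap is $U\oplus\{i,j\}$, where $U$ is a chain, possibly empty, and $i,j$ are incomparable. We write it as $x=uw_X$, with *handle* $u$ and *top* $X$. Deleting the handle letter by letter is a sequence of left star operations. Hence $x\sim_L w_X$ and $x\in W_2$. Put

$$\Gamma_x=\{w\in W_2:x\text{ is a prefix of }w\},\qquad Z_X=\Gamma_{w_X}=\{z\in W_2:\mathcal L(z)=X\}.$$

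**Lemma 3.** *Each $w\in W_2$ has exactly one fork $uw_X$ as a prefix. Moreover $w=uz$ with $z\in Z_X$ and $H(w)=H(u)\oplus H(z)$.*

*Proof.* Delete the minimal element of $H(w)$ for as long as it is unique. By Lemma 2, this stops at a filter with exactly two minimal elements, and that gives $u$, $z$ and $X$.

Conversely, let $U\oplus\{i,j\}$ be the ideal of a fork prefix. Every element outside it lies above $i$ or $j$, since there is no antichain of size three. So the procedure deletes exactly $U$ and leaves $i,j$ minimal. ∎

**Theorem 4.** *The map $x\mapsto\Gamma_x$ is a bijection from the forks to the right cells in $W_2$. For forks $x=uw_X$ and $y=u'w_Y$ we have*

$$\Gamma_x=uZ_X,\qquad\Gamma_x\cap\Gamma_y^{-1}=u\,K(X,Y)\,u'^{-1},$$

*and lengths add in these products.*

The proof uses the familiar multiplication rule along strings (compare [L1, §10]). The factorization it produces is analogous to Xi's for the lowest two-sided cell [X].

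*Proof.* By (K3),

$$M=\operatorname{span}\{C_w:\mathbf a(w)\ge2\}\,/\,\operatorname{span}\{C_w:\mathbf a(w)\ge3\}$$

is an $\mathcal H$-bimodule. Let $c_w$, for $w\in W_2$, be its natural basis. If $t\in\mathcal L(w)$ and $J=\{s,t\}$ is an edge, then

$$C_sc_w=c_{{}^*w}+c_{{}_*w},\tag{1}$$

where the operations are on $J$ and undefined terms are omitted. To see this, apply (K1). The element $sw$ is either ${}^*w$ or not FC. Any other surviving term $z$ has $s\in\mathcal L(z)$, so $t\notin\mathcal L(z)$, so $z=tw$. Finally, $s\in\mathcal L(tw)$ exactly when ${}_*w$ is defined.

*Claim. For each fork $x=uw_X$ there is $h_x\in\mathcal H$ such that, for all $z\in Z_X$, the product $uz$ is reduced, lies in $W_2$, and satisfies $h_xc_z=c_{uz}$.*

We use induction on $\ell(u)$, taking $h_x=1$ for the empty handle. Let $u=su_1$ and $x_1=u_1w_X$. Choose $t\in\mathcal L(x_1)$. Then $J=\{s,t\}$ is an edge. By induction and Lemma 3, $u_1z\in W_2$ has heap $H(u_1)\oplus H(z)$.

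Let $p$ be the $J$-prefix of $u_1z$. It is an alternating word beginning with $t$, so its ideal is a chain. Suppose $p$ is not a prefix of $x_1$. Then it begins with $u_1ab$, where $a\in X$ and $b$ is a further letter. Since $sp$ alternates, $b$ equals the last letter of $u$, which is adjacent to both members of $X$. This occurrence of $b$ therefore lies above both minimal elements of $H(z)$. Then the ideal of $p$ is not a chain, a contradiction.

So $p$ is the $J$-prefix of $x_1$, and it does not depend on $z$. Since $sp$ is a prefix of the FC element $x$, it is not a long braid. Hence $uz={}^*(u_1z)$ is reduced and lies in $W_2$. The lower operation on $u_1z$ is defined exactly when $\ell(p)\ge2$. In that case $u_1$ is nonempty, say $u_1=tu_2$, and the result is $u_2z$. By (1), the Claim holds with

$$h_x=\begin{cases}C_sh_{x_1}&\text{if }\ell(p)=1,\\ C_sh_{x_1}-h_{u_2w_X}&\text{if }\ell(p)\ge2.\end{cases}$$

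The Claim and Lemma 3 give $\Gamma_x=uZ_X$. By (K2) and Lemma 2, the $c_z$ with $z\in Z_X$ span a right submodule of $M$. Multiplying on the left by $h_x$ shows that the $c_w$ with $w\in\Gamma_x$ also span a right submodule. So $\Gamma_x$ is a union of right cells. Each $w\in\Gamma_x$ satisfies $w\sim_R x$ by (K2) and (K3), so $\Gamma_x$ is a single right cell. By Lemma 3 these cells partition $W_2$.

Finally, the mirror image of Lemma 3 shows that $z\in Z_X$ and $uz$ have the same inverse fork as a suffix. Thus $\Gamma_x\cap\Gamma_y^{-1}=u(Z_X\cap\Gamma_y^{-1})$. By symmetry, $Z_X\cap\Gamma_y^{-1}=(Z_X\cap Z_Y^{-1})u'^{-1}=K(X,Y)u'^{-1}$. ∎

The next lemma and its argument follow [GX2, §4.2].

**Lemma 5.** *Let $X=\{a,t\}\to X'=\{a,s\}$ be a slide, and let $L$ be a left cell. The left star operations on $J=\{s,t\}$ carry $Z_X\cap L$ onto $Z_{X'}\cap L$. If $J$ is simple, they define a bijection.*

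*Proof.* The $J$-prefix of $z\in Z_X$ begins with $t$ and is not a long braid. So at least one operation applies, and exactly one if $J$ is simple. The result lies in the left cell of $z$ and has $s$ as a left descent. It retains the descent $a$, which commutes with $s$ and $t$. Hence it lies in $Z_{X'}$. Now exchange $X$ and $X'$, and note that star operations are reversible. ∎

## 4. Stubs, slides and two-sided cells

From now on $W$ is in the list of §1.

**Lemma 6.** *For each pair $X$ there is a word $u_X$ whose suffixes are exactly the handles of the forks with top $X$. It is empty if the members of $X$ have no common neighbour. Otherwise it is that neighbour, with these exceptions:*

| Type | $X$ | $u_X$ |
|---|---|---|
| $B_n$, $\tilde C_{n-1}$ | $\{1,3\}$ | $1\,2$ |
| $\tilde C_{n-1}$ | $\{n-2,n\}$ | $n\,(n-1)$ |
| $H_n$ | $\{1,3\}$ | $n\cdots3\,2\,1\,2$ |
| $F_n$ | $\{1,3\}$ | $n\cdots3\,2$ |
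| $F_n$ | $\{2,4\}$ | $1\,2\,3$ |
| $E_{q,r}$ | two neighbours of $0$ | the path from the end of the third arm to $0$ |

*In particular, a fork is determined by its top and its length.*

*Proof.* Let $X=\{a,b\}$. By the word property, $u$ is a handle for $X$ exactly when $ua$ and $ub$ are both rigid. Build $u$ from right to left. We must start at the common neighbour $c$ of $a$ and $b$.

A rigid walk cannot turn back on a simple edge. So the next letter must be a third neighbour of $c$, or a member of $X$ joined to $c$ by a heavy edge. Such a letter exists only in the tabulated cases, and it is then unique. In type $H_n$ it is $1$, and the walk can continue only by returning to $2$. After these steps, crossing the heavy edge again would create a long braid in $ua$ or $ub$. So in every case the walk can only run outwards along simple edges, and it stops at a leaf. ∎

**Lemma 7.** *If $w\in W_2$ is not a fork, then it has a reduced word ending in two adjacent generators $ts$. If $\mathcal R(w)$ is a pair, the word can be chosen so that $\mathcal R(ws)\to\mathcal R(w)$ is a slide moving $t$ to $s$.*

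*Proof.* If $H(w)$ has a unique maximal element, then that element covers a maximal element of the rest, and we are done. Otherwise let $i,j$ be the maximal elements. Put $Y=\mathcal R(w)$ and $H'=H(w)\setminus\{i,j\}$.

Suppose that $H(w)=H'\oplus\{i,j\}$. Since $w$ is not a fork, $H'$ is not a chain. Deleting the maximal element of $H'$ for as long as it is unique exhibits a filter $\{k,l\}\oplus U\oplus\{i,j\}$ of $H(w)$, where $U$ is a chain and $k,l$ are incomparable. Removing $k$, or removing $l$, gives two different forks with top $Y$ and the same length. This contradicts Lemma 6.

So some maximal element $k$ of $H'$ is not below both $i$ and $j$. Say it is not below $j$. Then $i$ covers $k$, and the maximal elements of $H(w)\setminus\{i\}$ are $k$ and $j$. Take $t$ and $s$ to be the labels of $k$ and $i$. ∎

**Corollary 8.** *Every core in $K(X,Y)$ has a reduced word $w_Xs_1\cdots s_d$ for which there are slides $X=X_0\to\cdots\to X_d=Y$, where $s_i$ is the vertex entered in the $i$th slide.*

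*Proof.* A core $w\in K(X,Y)$ that is a fork equals $w_X$, since it has two left descents. Otherwise apply Lemma 7. The element $ws$ is a shorter core in the same right cell $Z_X$, so induction applies. ∎

**Proof of Theorem 1(a)–(d).** Every reduced word of a fork ends in two commuting letters, so forks are stubs. By Lemma 7, stubs are forks.

Clearly $R_x\subseteq\Gamma_x$. Conversely, lower right star operations reduce any $w\in\Gamma_x$ to a stub that is a prefix of $w$. This stub is $x$ by Lemma 3. Hence $R_x=\Gamma_x$, and Theorem 4 gives (a) and (c).

For (b), recall that $x\sim_L w_X$. If $X\to X'$ is a slide, a left star operation takes $w_X$ into the right cell $Z_{X'}$ of $w_{X'}$. So $x\approx y$ implies $x\sim_{LR}y$.

Conversely, if $w\in I(x,y)$, then $K(X,Y)$ is nonempty by (c), and so $x\approx y$ by Corollary 8. Assign to $w$ this common $\approx$-class. The assignment is constant on right cells and on left cells. By (K3), $\sim_{LR}$ is generated by $\sim_L$ and $\sim_R$, so it is constant on two-sided cells. This proves the bijection.

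It remains to find the classes. On a path, every pair slides to the pair of endpoints. In $E_{q,r}$, every pair avoiding $v$ likewise slides to $\{-q,r\}$. For a pair $\{v,i\}$, if the arm containing $i$ has length at least two, slide $i$ to its end and then slide $v$ to $0$. The remaining pairs are $\{-1,v\}$ when $q=1$ and $\{1,v\}$ when $r=1$. They admit no slide. This proves (b).

The two rules in (d) follow from (c) and Lemma 5. They connect all the sets $I(x,y)$ in a two-sided cell, by (b). The first rule preserves cardinality, and so does the second for a simple slide. This proves (d). ∎

## 5. Counting with two tokens

Read Corollary 8 as follows. Two tokens start on $X$ and finish on $Y$. They move one at a time along edges, and they are never on equal or adjacent vertices. Writing down the two starting vertices, and then each vertex entered, gives a reduced word of the core. For example, the core $134213$ of $B_4$ records

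$$\{1,3\}\to\{1,4\}\to\{2,4\}\to\{1,4\}\to\{1,3\}.$$

**Lemma 9.** *Suppose that, in the record of a core, one token makes successive moves $s\to t\to s$ along a simple edge. Then, while it is at $t$, the other token both enters and leaves a neighbour of $s$.*

*Proof.* Consider the letters $s,t,s$ written by the first token. The letters between the first $s$ and the $t$ are written while that token is at $s$, so they commute with $s$. If the letters between the $t$ and the second $s$ also commuted with $s$, we could bring the three letters together into the long braid $sts$. So the other token enters a neighbour of $s$. It must leave before the first token returns to $s$. ∎

### Paths

On the path $1,\dots,n$, the left token stays in $[1,n-2]$ and the right token stays in $[3,n]$. Let $P$ be the smallest interval containing $1$ and all heavy edges of $[1,n-2]$. Let $Q$ be the smallest interval containing $n$ and all heavy edges of $[3,n]$.

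| Type | $P$ | $Q$ | Maximal rigid words in $P$ |
|---|---|---|---|
| $A_n,B_3,H_3,F_4$ | $\{1\}$ | $\{n\}$ | $1$ |
| $B_n$, $n\ge4$ | $\{1,2\}$ | $\{n\}$ | $121,\ 212$ |
| $H_n$, $n\ge4$ | $\{1,2\}$ | $\{n\}$ | $1212,\ 2121$ |
| $F_n$, $n\ge5$ | $\{1,2,3\}$ | $\{n\}$ | $12321,\ 323$ |
| $\tilde C_{n-1}$ | $\{1,2\}$ | $\{n-1,n\}$ | $121,\ 212$ |

In every case $P$ and $Q$ are disjoint and no edge joins them.

**Proposition 10.** *Let $a,a'\in P$ and $b,b'\in Q$. Then $K(\{a,b\},\{a',b'\})$ consists of the products $fg$, where $f$ is a rigid walk in $P$ from $a$ to $a'$ and $g$ is a rigid walk in $Q$ from $b$ to $b'$. These products are distinct.*

*Proof.* Take the record of such a core. Suppose that the left token leaves $P$, and let $s+1$ be the rightmost vertex it visits. It then moves $s\to s+1\to s$. This edge lies in $[1,n-2]$ but not in $P$, so it is simple. While the left token is at $s+1$, the right token is at $s+3$ or beyond, so it cannot enter a neighbour of $s$. This contradicts Lemma 9.

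Thus the left token stays in $P$, and likewise the right token stays in $Q$. Their letters commute, so the core is the product of their two walks. These walks are rigid because the core is FC.

Conversely, each product $fg$ is obtained from $ab$ by upper right star operations, so it lies in $W_2$. It has the required descents. The products are distinct because $W_{P\cup Q}=W_P\times W_Q$. ∎

Call a heavy edge *active* if it lies in $P$ or $Q$. The *side* of a pair $\{a<b\}$ at an active edge is the side on which $a$ lies if the edge is in $P$, and the side on which $b$ lies if it is in $Q$.

Simple slides preserve sides. By the definition of $P$ and $Q$, simple slides bring any pair to one with $a\in P$ and $b\in Q$. Two such pairs with the same sides are connected by simple slides. Hence **two stubs are $\sim$-equivalent exactly when their tops have the same sides.**

By (c) and (d), Proposition 10 now computes every $|I(x,y)|$. The rigid walks in $P$ are the factors of the words in the last column of the table, and $Q$ is a point or the mirror image of $P$. Counting the walks with given endpoints yields

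$$|I(x,y)|=\prod_{e\text{ active}}\nu_e,\qquad\nu_e=\begin{cases}1&\text{if $e$ has weight 4 and $X,Y$ have opposite sides at $e$},\\2&\text{otherwise.}\end{cases}\tag{2}$$

This gives the class representatives and the matrices $N$ in (f) for all paths.

### Type $E_{q,r}$

Take the record of a core in $K(X,X)$, where $X=\{-q,r\}$. Suppose a token visits $v$. It then moves $0\to v\to0$. By Lemma 9, while it is at $v$ the other token enters and leaves some $\varepsilon\in\{1,-1\}$. That token cannot use $0$, so its moves are $2\varepsilon\to\varepsilon\to2\varepsilon$. The first token stands still during these two moves, contradicting Lemma 9.

So both tokens stay on the path $-q,\dots,r$. The argument of Proposition 10, with $P=\{-q\}$ and $Q=\{r\}$, shows that they never move. Thus $K(X,X)=\{w_X\}$. By Corollary 8, the same holds for a pair that admits no slide.

These pairs represent all the $\approx$-classes. All edges are simple, so $\approx$ equals $\sim$. By (b)–(d), $|I(x,y)|$ is $1$ if $x\approx y$ and $0$ otherwise.

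### Proof of Theorem 1(e) and (f)

In types $A_n,E_{q,r},B_3,H_3,F_4$ we have shown that $|I(w_X,w_X)|=1$, so this set is $\{w_X\}$.

In the other types, each element displayed in (e) is obtained from $24$ by upper right star operations and has right descents $2$ and $4$. For $243524$, append $5,3,2,4$ to $24$ in that order. The other elements are products of two rigid words with commuting supports. So the displayed elements lie in $I(24,24)$, and by (2) they exhaust it. This proves (e).

For (f), it remains to count stubs. A tree on $n$ vertices has $\beta_{n-1}$ pairs, and each pair $X$ is the top of $1+\ell(u_X)$ stubs. In type $A_n$ the total is $\beta_{n-1}+(n-2)=\beta_n-1$. The exceptions in Lemma 6 add $1,2,n,n$ to this total in types $B_n,\tilde C_{n-1},H_n,F_n$ respectively.

In $E_{q,r}$ there are $n-4$ vertices of degree two, and the three exceptional words have total length $n+2$. The total is therefore $\beta_{n-1}+(n-4)+(n+2)=\beta_{n+1}-1$.

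When there are several $\sim$-classes, they are counted as follows.

- In $B_n$ and $H_n$, the class of $24$ consists of the stubs with top in $[2,n]$. As in type $A_{n-1}$, there are $\beta_{n-1}-1$ of them.
- The class of $35$ in $F_n$ consists of the stubs with top in $[3,n]$. The class of $24$ in $\tilde C_{n-1}$ consists of those with top in $[2,n-1]$. Each has size $\beta_{n-2}-1$.
- In $\tilde C_{n-1}$, the class of $1n$ has one element, and the two remaining classes have equal size by symmetry.
- In $E_{1,r}$, there are $r+2=n-1$ stubs with top $\{-1,v\}$. For $r=1$ the three classes are symmetric.

Subtraction from the totals gives the remaining $n_i$.

Finally, $R_x$ is the disjoint union of the sets $I(x,y)$, so $|R_x|=\sum_jN_{ij}n_j$ for $x$ in class $i$. A two-sided cell has size $\sum_{i,j}n_iN_{ij}n_j$, summed over the classes it contains. Substituting the $n_i$ and $N_{ij}$ gives the last two columns of the table. This completes the proof of Theorem 1. ∎
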